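\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Rational $K$-theory and Galois descent]{Rational $K$-theory and descent for Galois extensions of ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\perf}{\mathrm{Perf}}
\newcommand{\fun}{\mathrm{Fun}}
\newcommand{\md}{\mathrm{Mod}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\burn}{\mathrm{Burn}}
\newcommand{\e}[1]{\mathbb{E}_{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\on}{\ \mathrm{on}\ }

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
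\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{question}{Question}

\begin{document}

\begin{abstract}
We determine how far rational algebraic $K$-theory can be from satisfying descent along a faithful $G$-Galois extension $A\to B$ of $\e\infty$-rings. The group $K_0(A)\otimes\Q$ is always generated by transfers from the abelian subgroups of prime power order, and in general none of these subgroups can be omitted. The transfer hypothesis of Clausen--Mathew--Naumann--Noel holds whenever $|G|$ is invertible in $A$ or $A$ is an algebra over a field. It fails for $C^*(\mathbb{RP}^2;\Z/2^N)\to C^*(S^2;\Z/2^N)$ when $N$ is large. For this extension, Thomason's descent theorem is false both rationally and $K(1)$-locally at every odd prime.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $A\to B$ a $G$-Galois extension of commutative rings. Algebraic $K$-theory does not descend along $A\to B$, but its rationalization and its $K(1)$-localizations do. This is Thomason's theorem \cite{Tho}; see \cite{CMNN} for this generality. The rational statement is the elementary one. The module $B$ is projective of constant positive rank, so its class is a unit in $K_0(A)_\Q=K_0(A)\otimes\Q$, and the transfer
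\begin{equation}\label{transfer}
K_0(B)_\Q\longrightarrow K_0(A)_\Q
\end{equation}
is surjective.

Rognes \cite{Rog} extended Galois theory to $\e\infty$-rings. An $\e\infty$-$A$-algebra $B$ with $G$-action is a \emph{faithful $G$-Galois extension} if $A\to B^{hG}$ and $B\otimes_AB\to\prod_GB$ are equivalences and $B\otimes_A-$ is conservative. Then $B$ is perfect over $A$, but need not be projective, and the argument above is lost. Clausen--Mathew--Naumann--Noel showed that this one step controls descent at all chromatic heights.

\begin{thm}[\cite{CMNN}]
Let $A\to B$ be a faithful $G$-Galois extension for which \eqref{transfer} is surjective. Let $E$ be a weakly additive invariant, such as $K$, $THH$ or $TC$. Let $L$ be $L_n^f$ or $L_{T(n)}$, at any prime and any height $n\geq0$. Then $LE(A)\to(LE(B))^{hG}$ is an equivalence.
\end{thm}

The hypothesis is verified in \cite{CMNN} for many extensions, case by case. It is also assumed in Mathew's base-change theorem for $THH$ along chromatic Galois extensions \cite[\S4]{Mat}.

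\begin{question}
Is \eqref{transfer} surjective for every faithful Galois extension? If not, which of the intermediate rings $B^{hH}$ are needed to generate $K_0(A)_\Q$ by transfers?
\end{question}

Our main result answers both questions. A \emph{family} of subgroups is a nonempty collection closed under conjugation and passage to subgroups.

\begin{theorem}\label{main}
Let $G$ be a finite group.
\begin{enumerate}
\item Let $A\to B$ be a faithful $G$-Galois extension of $\e\infty$-rings. Let $\mathcal F$ consist of the trivial subgroup and the abelian $p$-subgroups of $G$, for the primes $p$ that are not invertible in $\pi_0A$. Then the transfer
\begin{equation}\label{familytransfer}
\bigoplus_{H\in\mathcal F}K_0(B^{hH})_\Q\longrightarrow K_0(A)_\Q
\end{equation}
is surjective. If $A$ is an $\e\infty$-$\Z$-algebra, the cyclic members of $\mathcal F$ suffice. If $A$ is an $\e\infty$-algebra over a field, the trivial subgroup suffices.
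\item Let $P\leq G$ be an abelian $p$-subgroup. There is a faithful $G$-Galois extension for which \eqref{familytransfer} is not surjective for any family $\mathcal F$ omitting $P$. If $P$ is cyclic, there is such an extension of $\e\infty$-$\Z/p^N$-algebras, for some $N$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{tame}
Let $A\to B$ be a faithful $G$-Galois extension. Suppose that $|G|$ is invertible in $\pi_0A$, or that $A$ is an $\e\infty$-algebra over a field. Then \eqref{transfer} is surjective. Hence $LE(A)\simeq(LE(B))^{hG}$ for all $E$ and $L$ as above.
\end{corollary}

The simplest counterexamples are close relatives of the one in \cite{Mat}, where base-change for $THH$ fails for the $\F_p$-cochains on a cover of the circle.

\begin{theorem}\label{example}
Let $X$ be a finite connected complex with $\pi_1X=C_p$, with universal cover $\widetilde X$. For all sufficiently large $N$, the faithful $C_p$-Galois extension
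\[A=C^*(X;\Z/p^N)\longrightarrow B=C^*(\widetilde X;\Z/p^N)\]
has the following properties.
\begin{enumerate}
\item The class $[B]-p\in K_0(A)$ has infinite order and maps to zero in $K_0(B)$.
\item At every prime $\ell\neq p$, the map $L_{K(1)}K(A)\to(L_{K(1)}K(B))^{hC_p}$ is not an equivalence.
\end{enumerate}
\end{theorem}

We know of no earlier example in which \eqref{transfer} fails to be surjective. The closest earlier results concern $L_{T(n+1)}K$ of $T(n)$-local extensions, say at the prime $\ell$. There, descent is proved for $\ell$-groups in \cite{CMNN2} and for higher $\ell$-groups in \cite{BMCSY}. Burklund--Clausen have announced it for all finite groups; see \cite[Rem.~3.30]{Jin}. These statements do not address rational $K$-theory. For $n=0$ and arbitrary $G$, the answer depends on the meaning of $T(0)$. Descent holds for $T(0)=\Q$ by Corollary~\ref{tame}. It fails for $T(0)=\sph[1/\ell]$, the convention of \cite{CMNN2,BMCSY}, by Theorem~\ref{example}.

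The positive half of Theorem~\ref{main} rests on controlling what is lost in $K_0$ when one kills a homotopy class. This gives two results that hold without any Galois hypothesis. First, on $p$-torsion categories, $K_0[1/p]$ injects under base change to $MU$ (Theorem~\ref{MU}). Second, strict invertible modules over an $\e\infty$-ring act quasi-unipotently on the $K_0$ of its torsion modules and of its rationalization (Theorem~\ref{line}). The first rules out nonabelian groups, and the second rules out orders that are not prime powers. The proofs borrow the $p$th power argument of Hopkins--Smith \cite{HS} and the filtration of $MU$ used in \cite{DHS}. A computation related to Theorem~\ref{MU}, of $K[1/p]$ of the finite spectra of type $\geq n$, has been announced by Burklund--Levy; see \cite[\S1]{Lev}.

The negative half starts from a class in $K_{-1}$ of the torsion modules over a group ring of connective Morava $K$-theory. We write this category as a filtered colimit of categories that are linear over the base rings of Galois extensions. This adapts a device of Bhatt--Clausen--Mathew \cite[Prop.~2.15]{BCM}.

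\subsection*{Conventions}
A \emph{category} whose $K$-theory we take is a small idempotent-complete stable $\infty$-category. We use nonconnective $K$-theory, which preserves filtered colimits and takes localization sequences to fiber sequences \cite{BGT}. A category is \emph{$p$-torsion} if each object is annihilated by a power of $p$. We write $K_0(A\on p)$ for $K_0$ of the category of perfect $A$-modules with this property.

\section{Categorical preliminaries}

Fix a prime $p$. We work in $\Z$-graded $p$-local spectra under Day convolution, with unit $\one$. We call the grading the \emph{weight}, and write $V(w)$ for $V$ with its weights raised by $w$.

Let $F$ be a graded $\e2$-ring. Its perfect graded modules form a monoidal category $\perf(F)$, and an \emph{$F$-linear category} $\C$ is a right module over $\perf(F)$. The group $K_0(\C)$ is a $\Z[q^{\pm1}]$-module, where $q[X]=[X(1)]$. For an $\e2$-map $F\to F'$, put
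\[\C\otimes_FF'=\C\otimes_{\perf(F)}\perf(F').\]
This is the category of compact right $F'$-modules in $\ind(\C)$ \cite[Th.~4.8.4.6]{HA}. It is $p$-torsion if $\C$ is.

\begin{definition}
Let $S\subset\Z[q^{\pm1}]$ be a multiplicative set. An augmented graded $\e2$-ring $F\to\one$ is \emph{$S$-injective} if
\[S^{-1}K_0(\C)\longrightarrow S^{-1}K_0(\C\otimes_F\one)\]
is injective for every $p$-torsion $F$-linear category $\C$.

An \emph{extension} is a sequence $F'\to F\to F''$ of augmented $\e2$-rings, together with a factorization of the composite through $\one$, such that $F\otimes_{F'}\one\to F''$ is an equivalence.
\end{definition}

The same definitions apply to ungraded rings, with $S\subset\Z$.

\begin{lemma}\label{closure}
Let $F'\to F\to F''$ be an extension with $F'$ being $S$-injective. Then $S^{-1}K_0(\C)\to S^{-1}K_0(\C\otimes_FF'')$ is injective for every $p$-torsion $F$-linear $\C$. The $S$-injective rings are closed under extensions and sequential colimits.
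\end{lemma}
\begin{proof}
The $\perf(F)$-linear functor $\perf(F)\otimes_{F'}\one\to\perf(F'')$ is fully faithful on the generators and hits the generators, so it is an equivalence. Hence $\C\otimes_{F'}\one\simeq\C\otimes_FF''$ under $\C$. This gives the first claim and closure under extensions. If $F=\varinjlim F^{(i)}$, then $\C\otimes_F\one=\varinjlim\C\otimes_{F^{(i)}}\one$, and a class that dies in the colimit dies at a finite stage.
\end{proof}

We next describe the kernel of $K_0(\C)\to K_0(\C\otimes_F\one)$. Assume that $F$ is \emph{connected}: $F_0=\one$ and $F_j=0$ for $j<0$. Let $\Gamma=\one\otimes_F\one$, a graded $\e1$-ring, and assume that each $\Gamma_j$ is finite. Put
\[h=\sum_{j\geq0}\chi(\Gamma_j)q^j\in\Z[[q]],\]
and let $h_{\leq j}$ be the sum of the terms of degree at most $j$.

Our filtrations are increasing. For a filtered object $M$ we write $M\langle i\rangle_j=M_{j-i}$, and $t\colon M\langle1\rangle\to M$ for the structure map. A \emph{Rees algebra} for $F$ is a filtered $\e1$-algebra $R$ in $\md(F)$ with $R_j=0$ for $j<0$, with colimit $\one$, and with $\gr R\simeq F\otimes\Gamma$ as algebras. Here $\Gamma_j$ lies in weight $j$ and filtration $j$.

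\begin{lemma}\label{rees}
A Rees algebra exists. Let $R$ be any Rees algebra, let $\C$ be $F$-linear, and let $c\in K_0(\C)$ map to zero in $K_0(\C\otimes_F\one)$. Then there is a compact filtered right $R$-module $M$ in $\ind(\C)$ on which $t$ is nilpotent, such that $M_j\in\C$ and
\[[M_j]=h_{\leq j}\cdot c\qquad\text{for all }j.\]
\end{lemma}
\begin{proof}
Let $\mathcal M_j\subset\md(F)$ be the localizing subcategory generated by the $F(i)$ with $i\leq j$. The colocalization onto $\mathcal M_j$ preserves colimits, fixes $F(i)$ for $i\leq j$, and kills $F(i)$ for $i>j$. As $j$ varies, we get a filtration of each module $N$. It is lax monoidal in $N$ because $\mathcal M_i\otimes\mathcal M_j\subset\mathcal M_{i+j}$. Checking on generators, we see that it is monoidal and exhaustive, that it becomes the filtration by weight after base change to $\one$, and that $\gr_jN$ lies in the localizing subcategory generated by $F(j)$.

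Sequences of modules with this last property form a monoidal $\infty$-category. Since $F_0=\one$, the functor $V\mapsto(F\otimes V_j(j))_j$ identifies it with graded spectra, and the inverse is base change to $\one$. So $\gr N\simeq F\otimes(N\otimes_F\one)$ monoidally. Taking $N=\one$ gives a Rees algebra.

Now let $\widetilde\C$ be the category of compact filtered right $R$-modules in $\ind(\C)$. It is generated by the objects $X\otimes_FR\langle i\rangle$ with $X\in\C$. Each $R_j$ is perfect, so $M\mapsto M_j$ is an exact functor $\widetilde\C\to\C$. It sends $[X\otimes_FR]$ to $h_{\leq j}[X]$. Inverting $t$ gives a localization sequence
\[\{M: t\text{ is nilpotent on }M\}\longrightarrow\widetilde\C\longrightarrow\C\otimes_F\one.\]
Thus the image of $c$ in $K_0(\widetilde\C)$ comes from $K_0$ of the first term. Every class in $K_0$ of a stable $\infty$-category is the class of an object.
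\end{proof}

When $\Gamma$ is periodic and $p$ is nilpotent, the sequence $M_j$ is eventually periodic too.

\begin{proposition}\label{periodic}
Let $F$ be connected, and suppose that each $\Gamma_j$ is zero or a $p$-local sphere. Let $\sigma\in\pi_e\Gamma_w$, with $e$ even and $w>0$. Suppose that $\sigma$ is central in $H_*(\Gamma;\Z_{(p)})$, and that multiplication by $\sigma$ is an equivalence $\Sigma^e\Gamma_j\to\Gamma_{j+w}$ for all $j\geq0$.

If $\C$ is a $p$-torsion $F$-linear category, then each element of the kernel of $K_0(\C)\to K_0(\C\otimes_F\one)$ is annihilated by the polynomial $(1-q^{wp^k})h$ for some $k$.
\end{proposition}
\begin{proof}
Let $c$ be in the kernel, and choose $M$ as in Lemma~\ref{rees}. Let $E$ be its filtered endomorphism ring, with $E_j=\mathrm{Hom}_R(M\langle j\rangle,M)$, placed in weight zero. For some $a,n$ we have $p^a=0$ and $t^n=0$ in the homotopy of $E$, hence in that of the filtered ring $E\otimes R$. Consider the multiplicative spectral sequence of $E\otimes R$. Its first page is $\pi_*(\gr E\otimes F\otimes\Gamma)$.

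Left and right multiplication by $\sigma$ on $\Gamma$ are homotopic. Indeed, in each weight they are maps between spheres of the same dimension, or between zero spectra, and they agree on homology. So $\sigma$ is central on the first page. If a power $y$ of $\sigma$ survives to the $r$th page, it is central there and
\[d^r(y^{p^a})=p^ay^{p^a-1}d^r(y)=0.\]
Thus $\sigma^{p^k}$ survives to page $n+1$, where $k=an$. This means that the obstruction to lifting $\sigma^{p^k}$ to $E\otimes R$ is divisible by $t^n$, so it vanishes. Put $N=wp^k$, and choose a lift, of weight $N$ and filtration $N$.

The actions of $E$ and $R$ on $M$ turn the lift into a map of filtered objects
\[v\colon\Sigma^{ep^k}M(N)\langle N\rangle\longrightarrow M.\]
On $\gr M$ it is right multiplication by $\sigma^{p^k}$. For every compact $R$-module this multiplication is an equivalence in all large filtration degrees, since that holds for the generators. So the cofiber of $v$ is eventually constant. Its colimit is zero because $t$ is nilpotent on $M$. Hence $v$ is an equivalence in large filtration degrees, and $[M_{j+N}]=q^N[M_j]$ for $j\gg0$. Therefore $c$ is annihilated by $h_{\leq j+N}-q^Nh_{\leq j}=(1-q^N)h$.
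\end{proof}

\begin{theorem}\label{MU}
For every $p$-torsion category $\C$, the map
\[K_0(\C)[1/p]\longrightarrow K_0(\C\otimes\perf(MU))[1/p]\]
is injective.
\end{theorem}
\begin{proof}
Let $S$ be the set of powers of $p$. The ring $\one[\Omega^2S^{2n+1}]$ is the free augmented $\e2$-ring on a class of degree $2n-1$ \cite{May}. Give this class weight one. Then $\Gamma$ is the free $\e1$-ring on a class of even degree, and $h=1/(1-q)$. A category linear over the ungraded ring is linear over the graded one, with $q$ acting as the identity. The polynomial $(1-q^{p^k})/(1-q)$ takes the value $p^k$ at $q=1$. By Proposition~\ref{periodic}, the ungraded ring $\one[\Omega^2S^{2n+1}]$ is $S$-injective.

The fibrations $SU(n)\to SU(n+1)\to S^{2n+1}$ give extensions
\[\one[\Omega^2SU(n)]\to\one[\Omega^2SU(n+1)]\to\one[\Omega^2S^{2n+1}].\]
By Lemma~\ref{closure} and Bott periodicity, $F=\one[\Omega^2SU]\simeq\one[U]$ is $S$-injective. Make $\C$ into an $F$-linear category through the map $F\to\one$ given by the $J$-homomorphism. The pushout of this map and the augmentation is the Thom spectrum $MU_{(p)}$. So $\C\otimes_F\one\simeq\C\otimes\perf(MU)$.
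\end{proof}

In characteristic zero there are no $p$th powers to use. We replace them by the Prouhet--Tarry--Escott identities. Lemma~\ref{rees} holds with the same proof when the unit is $\Q$.

\begin{proposition}\label{rational}
Let $F$ be the free graded $\e\infty$-$\Q$-algebra on a class $x$ of weight one and any degree. For every $F$-linear category $\C$, each element of the kernel of $K_0(\C)\to K_0(\C\otimes_F\Q)$ is annihilated by a power of $1-q$.
\end{proposition}
\begin{proof}
If $x$ has even degree, then $\Q=F/x$ is perfect over $F$. Extension followed by restriction of scalars is multiplication by $1-q$ on $K_0(\C)$, and we are done.

Suppose that $x$ has odd degree, so that $F$ is exterior. Regard filtered objects as graded $\Q[t]$-modules. We use the Rees algebra $R=F[t,\tau]$ with differential $\partial\tau=tx$. Here $\tau$ has even degree, weight one and filtration one. Given $c$ in the kernel, choose $M$ as in Lemma~\ref{rees}, with $t^n=0$ on $M$ and $n\geq1$. Then
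\begin{equation}\label{classes}
(1-q)[M_j]=(1-q^{j+1})c\qquad(j\geq0).
\end{equation}
The map $M\to M\otimes_RR[\tau^{-1}]$ is an equivalence in large filtration degrees. Indeed, this holds on associated graded objects, and $t$ is nilpotent on both sides.

Let $y$ be a variable of degree zero, weight zero and filtration one. Let $W$ be the $R$-module $R[\tau^{-1},y]$ with differential $\partial+\tau^{-1}xy$. This squares to zero because $x^2=0$. Homogeneous polynomials in $y$ and $t$ act on $M\otimes_RW$.

For $a\in\Z$, the quotient $W/(y-at)$ is $R[\tau^{-1}]$ with differential $\tau^{-a}\partial\tau^a$. Multiplication by $\tau^a$ identifies it with a shift of $R[\tau^{-1}]$. So for large $j$, the $j$th term of the cofiber of $y-at$ on $M\otimes_RW$ lies in $\C$ and has class $q^{-a}[M_{j+a}]$. For the cofiber of a product $f_a=\prod_{i=0}^{r-1}(y-a_it)$, the corresponding class is $\sum_iq^{-a_i}[M_{j+a_i-i}]$. By \eqref{classes}, multiplying this class by $1-q$ gives
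\begin{equation}\label{pte}
\sum_i\left(q^{-a_i}-q^{j-i+1}\right)c.
\end{equation}

Choose lists $(a_i)$ and $(b_i)$ of length $r=2^{n-1}$ with $\sum z^{a_i}-\sum z^{b_i}=(1-z)^n$. Their power sums agree in all degrees below $n$. By Newton's identities, $f_a\equiv f_b\pmod{t^n}$. So $f_a$ and $f_b$ induce homotopic maps on $M\otimes_RW$, and their cofibers are equivalent. Comparing the two instances of \eqref{pte} gives $(1-q^{-1})^nc=0$.
\end{proof}

\section{Free $\e\infty$-ring spectra}

An invertible module $L$ over an $\e\infty$-ring $A$ is \emph{strict} if it is the image of $1$ under a map of spectra $\Z\to\mathrm{pic}(A)$. The goal of this section is the following result.

\begin{theorem}\label{line}
Let $L$ be a strict invertible module over an $\e\infty$-ring $A$.
\begin{enumerate}
\item Each element of $K_0(A\on p)$ is annihilated by $(1-[L]^{p^k})^m$ for some $k,m$.
\item If $A$ is a $\Q$-algebra, then $1-[L]\in K_0(A)$ is nilpotent.
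\end{enumerate}
\end{theorem}

From now on, $S$ is the multiplicative set generated by the $1-q^{p^k}$ for $k\geq0$. We will show that a free $\e\infty$-ring on a class of weight one is $S$-injective, by using the EHP sequences to break it into pieces covered by Proposition~\ref{periodic}. We need these sequences with weights, and for generators of negative degree. Goodwillie calculus supplies both; compare \cite[Ch.~2]{Beh} and \cite[\S4.3]{BH}, where the EHP sequence is differentiated. All homology in this section has coefficients in $\Z_{(p)}$, and $J_i$ denotes the $i$th stage of the James construction.

\begin{lemma}[James \cite{Jam}, Toda \cite{Tod}]\label{EHP}
For connected pointed spaces $Y$ there are natural sequences
\begin{gather}
J_{p-1}Y\longrightarrow\Omega\Sigma Y\longrightarrow\Omega\Sigma Y^{\wedge p},\label{james}\\
Y\longrightarrow\Omega J_{p-1}\Sigma Y\longrightarrow\Omega\Sigma^{p-1}Y^{\wedge p},\label{toda}
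\end{gather}
with natural nullhomotopies of the composites. Let $Y$ be a sphere of large dimension. Then \eqref{james} is a $p$-local fiber sequence if the dimension is even, and \eqref{toda} is one if the dimension is odd.
\end{lemma}
\begin{proof}
The second map in \eqref{james} is the combinatorial James--Hopf map, which is natural and is constant on $J_{p-1}Y$. For $p=2$ the two sequences coincide, and form a $2$-local fiber sequence on every sphere. What needs comment is the naturality of Toda's map for odd $p$. We recall a construction; compare \cite{MN}.

Put $J=J_{p-1}\Sigma Y$ and $W=(\Sigma Y)^{\wedge(p-1)}$. The space $J$ is naturally obtained from $J_{p-2}\Sigma Y$ by attaching a cone on the $(p-1)$-fold join of $Y$. Let $c\colon J\to J\vee W$ be the resulting coaction, and let $i\colon J\to J\vee W$ be the inclusion. The fiber of $J\vee W\to J$ is $(\Omega J)_+\wedge W$. So $\gamma\mapsto c(\gamma)i(\gamma)^{-1}$ lifts to the first map in
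\[T\colon\Omega J\longrightarrow\Omega((\Omega J)_+\wedge W)\longrightarrow\Omega(\Omega J\wedge W)\longrightarrow\Omega(Y\wedge W).\]
The last map uses that $W$ is a double suspension, together with the evaluation $\Sigma^2\Omega J\to\Sigma^2\Omega^2\Sigma^2Y\to\Sigma^2Y$. The maps $c$ and $i$ agree on $J_{p-2}\Sigma Y$, so $T$ is naturally null on $Y$.

Let $Y=S^{2n-1}$ with $2n>p$. For degree reasons, the Adams--Hilton models of $J$, of $J\vee W$ and of $c$ are the cobar constructions on homology. Call their generators $a_1,\dots,a_{p-1}$ and $b$, where $b$ corresponds to $W$. Since $H^*J$ is a truncated polynomial ring of height $p$,
\begin{equation}\label{loophomology}
H_*(\Omega J)=\Lambda[\tau]\otimes\Z_{(p)}[\sigma],\qquad\tau=a_1,\quad\sigma=\sum_{j=1}^{p-1}\frac1p\binom pj a_ja_{p-j}.
\end{equation}
The class $\sigma$ is primitive, of degree $2np-2$. The coaction sends $a_{p-1}$ to $a_{p-1}+b$ and fixes the other $a_j$. So $c_*\sigma-i_*\sigma=a_1b+ba_1$. This is the class adjoint to the Whitehead product of $\Sigma Y$ and $W$, which represents the cell $Y\wedge W$ of $(\Omega J)_+\wedge W$. Hence $T_*\sigma$ generates $H_{2np-2}(\Omega S^{2np-1})$. Dually, $T^*$ maps isomorphically onto the divided power factor of $H^*(\Omega J)$. By the Eilenberg--Moore spectral sequence, $Y$ is $p$-locally the fiber of $T$.
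\end{proof}

We now set up the passage to graded rings, using the Taylor tower $\{P_n\Phi\}$ of a functor $\Phi$ from finite pointed spaces to spectra \cite{Goo}. Say that $\Phi$ has \emph{order $\geq n$} if there is a constant $c$ such that $\Phi(X)$ is $(nr-c)$-connective whenever $X$ is $r$-connected and $r\geq c$. This implies $P_{n-1}\Phi=0$. Let $\mathcal A$ be the $\infty$-category of functors for which
\[\Phi^{\geq n}=\mathrm{fib}(\Phi\to P_{n-1}\Phi)\]
has order $\geq n$ for every $n\geq0$. It is thick, and contains any functor that is approximated to arbitrarily high order by its members. The derivatives $\partial_w\Phi$ of its members are bounded below.

Orders add under the pointwise tensor product, as do degrees of homogeneous functors. So for $\Phi,\Psi\in\mathcal A$, the Day convolution of $\Phi^{\geq*}$ and $\Psi^{\geq*}$ is the Taylor filtration of $\Phi\otimes\Psi$, and $\Phi\otimes\Psi\in\mathcal A$. By uniqueness of the Taylor filtration, passage to the sequence of layers is symmetric monoidal on $\mathcal A$. Homogeneous functors extend uniquely to finite spectra, where we may evaluate them on any sphere. For each $d\in\Z$ we obtain an exact symmetric monoidal functor $\mathbb D^d$ from $\mathcal A$ to graded $p$-local spectra, with
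\[(\mathbb D^d\Phi)_w=\left(\partial_w\Phi\otimes(S^d)^{\otimes w}\right)_{h\Sigma_w}\otimes\one.\]

We use three facts about it.
\begin{itemize}
\item If $Z(X)=J_i(\Sigma^aX^{\wedge b})$ with $a\geq k$ and $b\geq1$, then $\Sigma^\infty_+\Omega^kZ\in\mathcal A$. Indeed, $\Sigma^\infty Z$ is a finite extension of shifts of tensor powers of $\Sigma^\infty$. Arone's tower \cite{Aro,AK} approximates $\Sigma^\infty_+\Omega^kZ$ to arbitrarily high order, and its $j$th layer is finitely built from $(\Sigma^\infty Z)^{\otimes j}$.
\item Let $\Phi'\to\Phi$ be a map of augmented algebras in $\mathcal A$, where the augmentation ideal of $\Phi'$ has order $\geq1$. Then $\Phi\otimes_{\Phi'}\sph\in\mathcal A$, and $\mathbb D^d$ preserves this relative tensor product. Indeed, the skeleta of the bar construction approximate it to arbitrarily high order.
\item For connected $Y$, the ring $\Sigma^\infty_+\Omega^k\Sigma^kY$ is the free $\e k$-ring on $\Sigma^\infty Y$ \cite{May}. Hence $\mathbb D^d$ takes $X\mapsto\Sigma^\infty_+\Omega^k\Sigma^{k+a}X^{\wedge b}$ to the free $\e k$-ring on a class of degree $a+bd$ and weight $b$.
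\end{itemize}

\begin{lemma}\label{compare}
Let $\Phi\in\mathcal A$ and $d\in\Z$, and let $d'$ range over large integers of the same parity as $d$. Suppose that $H_*\Phi(S^{d'})$ is concentrated in degrees $wd'+e_w$ for $w\geq0$, where the $e_w\geq0$ are independent of $d'$. Then $H_*(\mathbb D^d\Phi)_w$ is concentrated in degree $wd+e_w$, where it is isomorphic to $H_{wd'+e_w}\Phi(S^{d'})$ for $d'\gg0$. These isomorphisms respect products if $\Phi$ is an algebra. In particular, if the $\Phi(S^{d'})$ are $p$-locally trivial, then $\mathbb D^d\Phi=0$.
\end{lemma}
\begin{proof}
The Thom isomorphisms for the complex permutation representations give
\[H_{wd+e}(\mathbb D^d\Phi)_w\cong H_{wd'+e}(\mathbb D^{d'}\Phi)_w,\]
compatibly with products. Fix $w$ and $e$, and assume the claim in lower weights. For large $d'$, the lower layers have no homology near degree $wd'+e$. Neither does $\Phi^{\geq w+1}(S^{d'})$, by its connectivity. So both maps
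\[\Phi(S^{d'})\longleftarrow\Phi^{\geq w}(S^{d'})\longrightarrow(\mathbb D^{d'}\Phi)_w\]
are isomorphisms on $H_{wd'+e}$. They respect products because the Taylor filtration does. The last assertion follows since $(\mathbb D^d\Phi)_w$ is bounded below.
\end{proof}

\begin{proposition}\label{free}
The free graded $\e\infty$-ring on a class of weight one and any degree $d\in\Z$ is $S$-injective.
\end{proposition}
\begin{proof}
For $k\geq2$ define a connected graded $\e k$-ring by
\[F(k,d)=\begin{cases}\mathbb D^d(\Sigma^\infty_+\Omega^k\Sigma^kX)&k+d\text{ odd},\\ \mathbb D^d(\Sigma^\infty_+\Omega^kJ_{p-1}\Sigma^kX)&k+d\text{ even}.\end{cases}\]
The free $\e\infty$-ring is the colimit of the $F(k,d)$ with $k+d$ odd. So it suffices to prove, by induction on $k$, that $F(k,d)$ is $S$-injective for all $d$.

Let $k=2$. If $d$ is odd, then $\Gamma$ is the free $\e1$-ring on an even class of weight one, and $h=1/(1-q)$. If $d$ is even, then $\Gamma=\mathbb D^d(\Sigma^\infty_+\Omega J_{p-1}\Sigma^2X)$. For odd $p$, Lemma~\ref{compare} and \eqref{loophomology} give $H_*\Gamma=\Lambda[\tau]\otimes\Z_{(p)}[\sigma]$, with $\tau$ odd of weight one and $\sigma$ even of weight $p$. For $p=2$, the ring $\Gamma$ is free on an odd class $\tau$, and we put $\sigma=\tau^2$. In both cases $h=(1-q)/(1-q^p)$. Thus Proposition~\ref{periodic} applies for every $d$, and the polynomial it provides divides an element of $S$.

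Let $k\geq3$. Put $Y=\Sigma^{k-1}X$ in \eqref{james} if $k+d$ is odd, and in \eqref{toda} if $k+d$ is even. Apply $\Sigma^\infty_+\Omega^{k-1}$, obtaining maps $\Phi'\to\Phi\to\Phi''$ of augmented $\e{k-1}$-algebras in $\mathcal A$ with trivialized composite. By Lemma~\ref{EHP}, the map $\Phi\otimes_{\Phi'}\sph\to\Phi''$ is a $p$-local equivalence on $S^{d'}$ for large $d'\equiv d\pmod2$. By Lemma~\ref{compare} applied to its cofiber, $\mathbb D^d$ yields an extension
\[F(k-1,d)\longrightarrow F(k,d)\longrightarrow F^{(1)}.\]
Here $F^{(1)}$ is the free $\e k$-ring on a class of weight $p$ and degree $d_1$, where $k+d_1$ equals $p(k+d-1)+1$ in the first case and $p(k+d)-1$ in the second. Both numbers are odd. So $F^{(1)}$ is $F(k,d_1)$ with its weights multiplied by $p$.

Iterating, we get $\e2$-maps $F(k,d)=F^{(0)}\to F^{(1)}\to F^{(2)}\to\cdots$. The $j$th map belongs to an extension whose first term is some $F(k-1,d_j)$ with weights multiplied by $p^j$. Multiplying weights by $p^j$ replaces $q$ by $q^{p^j}$, so it preserves $S$-injectivity. By induction and Lemma~\ref{closure}, for $\C$ a $p$-torsion $F^{(0)}$-linear category, the groups $S^{-1}K_0(\C\otimes_{F^{(0)}}F^{(j)})$ form a sequence of injections. Finally $\varinjlim F^{(j)}=\one$, because $F^{(j)}$ vanishes in weights strictly between $0$ and $p^j$.
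\end{proof}

\begin{proof}[Proof of Theorem~\ref{line}]
For (1) we may assume that $A$ is $p$-local. Strictness gives a colimit-preserving symmetric monoidal functor from graded $p$-local spectra to $\md(A)$ sending $\one(1)$ to $L$. Let $F$ be as in Proposition~\ref{free}. Its image is $\mathrm{Sym}_A(\Sigma^dL)$. So a map $x\colon\Sigma^dL\to A$ makes $\perf(A)$ an $F$-linear category, with $q=[L]$, and
\[\perf(A)\otimes_F\one=\perf(A'),\qquad A'=A\otimes_{\mathrm{Sym}_A(\Sigma^dL)}A.\]
The same holds for the subcategories of $p$-torsion modules. Thus $A'$ is an $\e\infty$-$A$-algebra in which $x$ is null, and $S^{-1}K_0(A\on p)\to S^{-1}K_0(A'\on p)$ is injective.

Repeat this for all $x$ and all $d$, over $A$ and over the rings obtained along the way, taking filtered colimits. The small object argument produces an $\e\infty$-$A$-algebra $A_\infty$ such that $S^{-1}K_0(A\on p)\to S^{-1}K_0(A_\infty\on p)$ is injective and every $A$-module map $\Sigma^dL\to A_\infty$ is null. The last condition says that $L^{-1}\otimes_AA_\infty=0$. Hence $A_\infty=0$, and $S^{-1}K_0(A\on p)=0$. Each element of $S$ divides some $(1-q^{p^k})^m$, which proves (1).

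For (2), the same argument with Proposition~\ref{rational} gives $K_0(A)[(1-[L])^{-1}]=0$.
\end{proof}

\section{Application to descent}

Let $A\to B$ be a faithful $G$-Galois extension. Galois descent gives a symmetric monoidal equivalence $\perf(A)\simeq\perf(B)^{hG}$; see \cite[\S4]{Mat}. So for any $\e\infty$-map $R\to A$ there is an exact symmetric monoidal functor
\begin{equation}\label{twist}
\fun(BG,\perf(R))\longrightarrow\perf(A),\qquad V\longmapsto(V\otimes_RB)^{hG}.
\end{equation}
It sends $R[G/H]$ to $B^{hH}$. We obtain a ring map from the Burnside ring $\burn(G)$ to $K_0(A)$, compatible with base change, restriction and transfer. For $H\leq G$, let $e_H\in\burn(G)_\Q$ be the idempotent whose number of $H'$-fixed points is $1$ if $H'$ is conjugate to $H$, and $0$ otherwise.

\begin{definition}
A subgroup $H\leq G$ is \emph{essential} for $A\to B$ if $e_H\neq0$ in $K_0(A)_\Q$.
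\end{definition}

\begin{lemma}\label{essential}
For a family $\mathcal F$, the map \eqref{familytransfer} is surjective if and only if $\mathcal F$ contains every essential subgroup.
\end{lemma}
\begin{proof}
By the projection formula, the image is an ideal. If $H\in\mathcal F$, then $e_H$ is a combination of the $[G/H']$ with $H'\leq H$, so it lies in this ideal. If $H\notin\mathcal F$, then $e_H$ restricts to zero on each member of $\mathcal F$, so it annihilates this ideal. The $e_H$ for the distinct conjugacy classes sum to $1$.
\end{proof}

\begin{proposition}\label{cyclic}
Let $\ell$ be a prime and $A\to B$ a faithful $C_\ell$-Galois extension. Then $[B]$ acts as multiplication by $\ell$ on $K_0(A\otimes\Q)_\Q$, and on $K_0(A\on p)_\Q$ for every prime $p\neq\ell$.
\end{proposition}
\begin{proof}
Inverting $\ell$ in $A$ does not change these groups. Next base change to the \'etale extension $R=\sph[1/\ell,\zeta_\ell]$ of $\sph[1/\ell]$. This is free of rank $\ell-1$, so it induces injections on the groups in question. We may therefore assume that $A$ is an $R$-algebra.

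Since $\ell$ is invertible in the higher homotopy groups of $\mathrm{gl}_1R$, the unit $\zeta_\ell$ lifts to a map of spectra $\Z/\ell\to\mathrm{gl}_1R$. The pairing $\Z\otimes\Sigma C_\ell\to\Sigma\Z/\ell\to\mathrm{pic}(R)$ defines a strict invertible object $\lambda$ of $\fun(BC_\ell,\perf(R))$. Its $\ell$th power is trivial, and the regular representation is $\bigoplus_{i=0}^{\ell-1}\lambda^{\otimes i}$. Let $L$ be the image of $\lambda$ under \eqref{twist}. Then $L$ is strict, and
\[[L]^\ell=1,\qquad[B]=1+[L]+\dots+[L]^{\ell-1}.\]
On each of our rational vector spaces $[L]$ acts semisimply, with $\ell$th roots of unity as eigenvalues. By Theorem~\ref{line}, the only possible eigenvalue is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
By Lemma~\ref{essential}, we must show that the subgroups not listed are not essential. The idempotent $e_H$ is a rational multiple of the transfer of the corresponding idempotent in $\burn(H)_\Q$. Replacing $A\to B$ by the faithful $H$-Galois extension $B^{hH}\to B$, we are reduced to the subgroup $H=G$. So suppose that $G\neq1$ is essential. We will use repeatedly that $e_G[G/H]=0$ for every proper subgroup $H$.

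Let $V$ be either $K_0(A\otimes\Q)_\Q$ or one of the groups $K_0(A\on p)_\Q$.

We first claim that $e_GV=0$ if $G$ is nonabelian. By Theorem~\ref{MU}, we may replace $A$ by $A\otimes MU$ in the torsion case. In the rational case, $A\otimes\Q$ is already an $MU$-algebra. We now argue as in the induction theorem for $MU$ in \cite{CMNN2}. Choose an irreducible complex representation $W$ of dimension greater than one. By the projective bundle theorem, the object $C^*(\mathbb P(W);MU)$ of $\fun(BG,\perf(MU))$ is a sum of $\dim W$ even shifts of the unit. On the other hand, $\mathbb P(W)$ is a finite $G$-complex without fixed points, so $e_G$ annihilates the class of this object. Hence $(\dim W)e_G=0$, and \eqref{twist} gives the claim.

Next suppose that $G$ has a quotient $G/N\cong C_\ell$, with $\ell$ prime, and with $\ell\neq p$ in the torsion case. Proposition~\ref{cyclic}, applied to $A\to B^{hN}$, shows that $[G/N]$ acts on $V$ as $\ell$. So again $e_GV=0$.

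Thus $e_G$ annihilates $K_0(A\otimes\Q)_\Q$, and it annihilates $K_0(A\on p)_\Q$ unless $G$ is an abelian $p$-group. Apply the idempotent $e_G$ to the exact sequence
\[\bigoplus_pK_0(A\on p)_\Q\longrightarrow K_0(A)_\Q\longrightarrow K_0(A\otimes\Q)_\Q.\]
We conclude that $G$ is an abelian $p$-group for a prime $p$ with $K_0(A\on p)\neq0$. Such a prime is not invertible in $\pi_0A$.

If $A$ is a $\Z$-algebra, then $G$ is cyclic. Indeed, by Swan's induction theorem \cite{Swa}, the ring $K_0(\fun(BG,\perf(\Z)))_\Q$ is generated by transfers from cyclic subgroups, so $e_G$ vanishes in it for noncyclic $G$. Finally, suppose that $A$ is an algebra over a field, necessarily of characteristic $p$. The module $\F_p[G]$ is an iterated extension of trivial modules, so $[G/1]=|G|$ in $K_0(A)$. This forces $e_G=0$, a contradiction.
\end{proof}

Corollary~\ref{tame} is the case in which only the trivial subgroup remains.

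\section{Counterexamples}

It remains to show that every abelian $p$-group is essential for some extension. Fix an abelian $p$-group $P\neq1$. Our extensions come from covering spaces, as in \cite[\S5.6]{Rog} and \cite[\S5]{Mat}.

\begin{lemma}\label{galois}
Let $R$ be a connective $\e\infty$-ring with $\bigoplus_i\pi_iR$ finite and $\pi_0R=\Z/p^N$. Let $X$ be a finite connected complex with $\pi_1X=P$. Then
\[A=C^*(X;R)\longrightarrow B=C^*(\widetilde X;R)\]
is a faithful $P$-Galois extension. There is an exact symmetric monoidal functor $\perf(A)\to\fun(X,\perf(R))$ sending $B^{hH}$ to the local system $R[P/H]$.
\end{lemma}
\begin{proof}
Since $X$ is finite, the unit of $\fun(X,\md(R))$ is compact. So $\md(A)$ is symmetric monoidally equivalent to the localizing subcategory that the unit generates, with inverse given by global sections. This subcategory contains the constant local system $\F_p$. The homotopy groups of the self-dual local system $R[P/H]$ are finite $\Z/p^N[P]$-modules, hence iterated extensions of $\F_p$. So $R[P/H]$ lies in the subcategory, and it corresponds to $C^*(\widetilde X/H;R)=B^{hH}$. The equivalence $B\otimes_AB\simeq\prod_PB$ and faithfulness can now be checked on stalks, where they are clear.
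\end{proof}

Fix $n\geq0$ such that $P$ has rank at most $n+1$. We choose a base $\Bbbk$, a map of $\e1$-$\Bbbk$-algebras $\Lambda\to\Lambda'$, and a tower $\{R_m\}_{m\geq1}$ of $\e\infty$-$\Bbbk$-algebras, as follows.
\begin{itemize}
\item If $n=0$, let $\Bbbk=\Z$, $\Lambda=\Z_p$, $\Lambda'=\Q_p$ and $R_m=\Z/p^m$.
\item If $n\geq1$, let $\Bbbk=\sph$, let $\Lambda'=K(n)$ be Morava $K$-theory with any $\e1$-structure, and let $\Lambda$ be its connective cover. Put $R_m=\tau_{\leq m}\mathrm{Tot}_m(\F_p^{\otimes\bullet+1})$.
\end{itemize}
In the second case, the partial totalization is the cofiber of $I^{\otimes(m+1)}\to\sph$, where $I=\mathrm{fib}(\sph\to\F_p)$. The spectrum $I$ is connective of finite type, and $I\to\sph$ becomes null after tensoring with $\F_p$. So in both cases each $R_m$ satisfies the hypotheses of Lemma~\ref{galois}, and
\begin{equation}\label{pro}
\F_p\longrightarrow\{R_m\otimes_\Bbbk\F_p\}_m
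\end{equation}
induces a pro-isomorphism on each homotopy group.

Let $\D$ be the category of $\Lambda$-modules $M$ with $\bigoplus_i\pi_iM$ finite. It fits into a localization sequence
\begin{equation}\label{loc}
\D\longrightarrow\perf(\Lambda)\longrightarrow\perf(\Lambda').
\end{equation}
Let $\D_m$ be the category of $\Lambda\otimes_\Bbbk R_m$-modules with the same finiteness property. It is $R_m$-linear. For $n=0$ the next lemma is a case of \cite[Prop.~2.15]{BCM}.

\begin{lemma}\label{colimit}
Restriction of scalars induces an equivalence $\varinjlim_m\D_m\simeq\D$.
\end{lemma}
\begin{proof}
The object $\F_p$ generates $\D$ and lies in the image, so it suffices to prove full faithfulness. For $M,M'\in\D_i$ and $m\geq i$, the bar resolution gives
\[\mathrm{Hom}_{\D_m}(M,M')=\mathrm{Tot}\,\mathrm{Hom}_\Lambda(R_m^{\otimes\bullet}\otimes M,M'),\]
with tensor products over $\Bbbk$. The terms are uniformly bounded above, so the colimit over $m$ commutes with the totalization.

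The module $M$ is finitely built from $\F_p$. By \eqref{pro} and the K\"unneth formula, for each $j$ the cofibers of $M\to R_m^{\otimes j}\otimes M$ form a uniformly bounded below tower with pro-zero homotopy groups. Since $M'$ is bounded, mapping this tower to $M'$ gives zero in the colimit. Thus the colimit of the cosimplicial spectra is constant with value $\mathrm{Hom}_\Lambda(M,M')$.
\end{proof}

For a category $\C$ and a connected space $X$, write $\C_X=\C\otimes\perf(\sph[\Omega X])$. This is the category of compact objects in $\fun(X,\ind(\C))$. Given a map $X\to BP$, tensoring with the local systems $\sph[P/H]$ makes $K_*(\C_X)$ a $\burn(P)$-module. This structure is natural in $\C$ and, by the projection formula, in $X$. From \eqref{loc} we get an exact sequence of $\burn(P)$-modules
\begin{equation}\label{boundary}
K_0(\Lambda[P])\longrightarrow K_0(\Lambda'[P])\stackrel{\partial}{\longrightarrow}K_{-1}(\D_{BP}).
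\end{equation}

\begin{proposition}\label{class}
The module $\Lambda'$ with trivial $P$-action is perfect over $\Lambda'[P]$. The class $\xi=\partial[\Lambda']$ satisfies $e_P\xi\neq0$ in $K_{-1}(\D_{BP})_\Q$.
\end{proposition}
\begin{proof}
The norm $\Lambda'_{hP}\to(\Lambda')^{hP}$ is an equivalence; for $n\geq1$ this is the theorem of Greenlees--Sadofsky \cite{GS}. So the identity of the trivial module factors through $\Lambda'\otimes E_+$ for a finite skeleton $E$ of $EP$. This proves perfectness.

The ring $\Lambda[P]$ is connective and its $\pi_0$ is local. So $K_0(\Lambda[P])$ is generated by the free module, on which $[P/H]$ acts by $|P:H|$. Hence $e_P$ annihilates $K_0(\Lambda[P])_\Q$. By \eqref{boundary}, it suffices to show that $e_P[\Lambda']\neq0$.

Define $\phi\colon K_0(\Lambda'[P])\to\Z$ by letting $\phi(M)$ be the Euler characteristic of $M_{hP}$ over the evenly graded field $\pi_*\Lambda'$. For an abelian $p$-group $H$, the module $\Lambda'_*(BH)$ is even of rank $|H|^n$; see \cite{HKR}. So $\phi([P/H][\Lambda'])=|H|^n$. M\"obius inversion on the lattice of subgroups gives
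\[e_P=\sum_{H\leq P}\frac{\mu(H,P)}{|P:H|}\,[P/H].\]
Here $\mu(H,P)=(-1)^jp^{\binom j2}$ if $P/H$ is elementary abelian of rank $j$, and $\mu(H,P)=0$ otherwise. Let $r$ be the rank of $P$. By the Gaussian binomial theorem,
\[\phi(e_P[\Lambda'])=|P|^n\sum_{j=0}^r\binom rj_{\!p}(-1)^jp^{\binom j2}p^{-j(n+1)}=|P|^n\prod_{i=0}^{r-1}\left(1-p^{i-n-1}\right).\]
This is nonzero because $r\leq n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Every family contains the trivial subgroup, so we may assume $P\neq1$. Take $n=0$ if $P$ is cyclic. By Lemma~\ref{colimit}, $\D_{BP}$ is the filtered colimit of the categories $(\D_m)_X$, where $X$ runs over the finite skeleta of $BP$ of dimension at least two. So $\xi$ lifts to a class $\xi'\in K_{-1}((\D_m)_X)$ for some $m$ and $X$. By Proposition~\ref{class}, $e_P\xi'\neq0$ rationally.

Let $A\to B$ be the extension of Lemma~\ref{galois} for $R_m$ and $X$. The category $\fun(X,\perf(R_m))$ acts pointwise on $\fun(X,\ind(\D_m))$. Its objects are dualizable, so the action preserves compact objects. Hence $(\D_m)_X$ is $A$-linear, and $\burn(P)$ acts on its $K$-groups through $K_0(A)$. Therefore $e_P\neq0$ in $K_0(A)_\Q$.

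Finally, consider the coinduced faithful $G$-Galois extension $A\to\mathrm{Map}_P(G,B)$. Its Burnside ring map is the composite $\burn(G)\to\burn(P)\to K_0(A)$, and restriction sends $e_P$ to $e_P$. So $P$ is essential, and Lemma~\ref{essential} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Take $P=C_p$ and $n=0$, so that $e_P=1-[P/1]/p$. The map $K_0(\Q_p[\Omega X])\to K_0(\Q_p[P])$ is an isomorphism, because $K_0$ of a connective ring depends only on $\pi_0$. By naturality of $\partial$, the class $\xi$ lifts to $K_{-1}(\D_X)$. It then lifts to $K_{-1}((\D_N)_X)$ for all large $N$. As in the previous proof, $e_P\neq0$ in $K_0(A)_\Q$. This proves (1), since $B\otimes_AB$ is free of rank $p$ over $B$.

For (2), write $LK=L_{K(1)}K$ at a prime $\ell\neq p$. The idempotent $e_P$ acts on $\pi_*LK$ of all the categories above. Suppose that descent holds. Since $p$ is invertible on $LK(B)$, the map $\pi_0LK(A)\to\pi_0LK(B)$ is then injective, so $e_P=0$ in $\pi_0LK(A)$. It follows that $e_P\xi=0$ in $\pi_{-1}LK(\D_{BP})$.

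The rings $\Z_p$ and $\Z_p[P]$ are henselian local with residue field $\F_p$. By Gabber's rigidity theorem \cite{Gab}, $LK(\Z_p)\to LK(\Z_p[P])$ is an equivalence. The class $[P/1]$ acts as $p$ on its image, so $e_P$ annihilates $\pi_0LK(\Z_p[P])$. The analog of \eqref{boundary} for $LK$ now gives $e_P[\Q_p]=0$ in $\pi_0LK(\Q_p[P])$. Take $P$-coinvariants and extend scalars to $\overline\Q_p$. We find that $1-1/p=0$ in $\pi_0LK(\overline\Q_p)$. This ring is $\Z_\ell$ by Suslin's theorem \cite{Sus}, a contradiction.
\end{proof}

The argument gives no explicit value of $N$. It must exceed $1$, by Corollary~\ref{tame}. The same corollary shows that \eqref{transfer} is surjective in the example of \cite{Mat}, although base-change for $THH$ fails there.

In all of our counterexamples, $p$ is nilpotent. We do not know whether \eqref{transfer} can fail to be surjective when $A$ is $p$-local and $L_n^f$-local. By Theorem~\ref{main}, it would suffice to decide this for abelian $p$-groups.

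\end{document}
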